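\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newcommand{\EE}{{\cal E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\qed}{\ \ \rule{1ex}{1ex}}

\begin{document}
\title{The Relaxation Time of the East Process: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aldous and Diaconis determined the logarithm of the relaxation time
$\tau(p)$ of the East process at low density $p$ to within a factor of $2$.
We give a short, self-contained proof of their theorem in its known sharp
form, $\log\tau(p)\sim\log^2(1/p)/(2\log 2)$.
The upper bound comes from one Cauchy--Schwarz estimate, which yields a
recursion for a family of translation-invariant Dirichlet forms.
The lower bound uses an explicit test function obtained by thinning the
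configuration. Both arguments take place directly on $\Z$.
A few extra lines recover the known second-order term.
\end{abstract}

\section{Introduction}

A configuration of the {\em East process} is a point
$(x_i)\in\{0,1\}^{\Z}$; when $x_i=1$ we say that site $i$ holds a particle.
Fix $0<p<1$. While site $i$ holds a particle, the value at site $i+1$ is
replaced at rate $1$ by a fresh Bernoulli($p$) variable. There are no other
moves. The product Bernoulli($p$) measure $\pi$ is reversible, and we write
$\tau(p)$ for the {\em relaxation time}, the reciprocal of the spectral gap.

The model is due to J\"ackle and Eisinger \cite{JE}. Following a heuristic
analysis by Sollich and Evans \cite{SE}, Aldous and Diaconis
\cite[Theorem 1]{AD} proved that, as $p\downarrow0$,
\begin{equation}\label{ADthm}
\left(\tfrac1{2\log2}-o(1)\right)\log^2(1/p)\ \le\ \log\tau(p)\ \le\
\left(\tfrac1{\log2}+o(1)\right)\log^2(1/p).
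\end{equation}
Cancrini, Martinelli, Roberto and Toninelli \cite{CMRT} later showed that
the left side is the truth. Our aim is a simpler proof of (\ref{ADthm}),
and it costs almost nothing to include this improvement.

\begin{Theorem}\label{T1}
As $p\downarrow0$,\\
(a) $\log\tau(p)\le\left(\frac1{2\log2}+o(1)\right)\log^2(1/p)$;\\
(b) $\log\tau(p)\ge\left(\frac1{2\log2}-o(1)\right)\log^2(1/p)$.
\end{Theorem}

For the lower bound (section \ref{sec-lower}) we thin the configuration:
at step $d=1,2,\dots$ we delete every particle having another particle
$d$ sites to its left. The test function records whether a particle at the
origin survives about $1/p$ steps.

For the upper bound we keep the plan of \cite{AD}, which goes back to Holley
\cite{Holley}, of comparing with a process in which a ``wave'' refreshes a
whole interval. We allow a wave to be set off by a particle anywhere in a
{\em window} to its left, and let the lengths of wave and window vary
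separately. A single inequality, Lemma \ref{Lkey}, shows both that long
windows give fast relaxation (section \ref{sec-wave}) and what it costs to
double the wave (section \ref{sec-comp}).

\subsection{Remarks on earlier proofs and techniques}

{\bf 1.}
The upper bound in \cite{AD} uses couplings, a supermartingale and
canonical paths. The standard proof today is the {\em bisection} method of
\cite{CMRT}; see \cite{FMRT} and \cite[Chapter 4]{HT} for expositions and
\cite{H} for a variant. One covers a finite interval by two overlapping
ones, finds the gap of a two-block chain, and conditions on the extreme
particle in the overlap to obtain a boundary condition. The recursion runs
through infinitely many scales, so the factors lost must have a convergent
product. This forces an average over many overlaps, of suitably tuned size
and number. Finally one passes to infinite volume.

Our recursion also doubles a length, and the window plays the part of the
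overlap. But it compares Dirichlet forms of one fixed function on $\Z$
instead of gaps of finite systems, and it stops at length about $1/p$, so a
constant factor may be wasted at every step. It needs no finite-volume
chains, eigenvalue computation, conditioning on a particle's position,
averaging over overlaps or infinite product. This recursion
(section \ref{sec-comp}) is the main contribution of the paper.

{\bf 2.}
Lemma \ref{Lkey} and Proposition \ref{Pwave} adapt to one dimension the
martingale argument of Martinelli and Toninelli \cite[Section 2]{MT}.
The consequence (\ref{two}) is, up to a constant factor, the two-block
inequality of \cite{CMRT}.

{\bf 3.}
The lower bound in \cite{AD} deletes particles at random, at rates depending
on their gaps, and tracks the effect of one flip by a growing interval.
Chleboun, Faggionato and Martinelli \cite{CFM} made the deletions
deterministic. Section \ref{sec-lower} uses these ideas. Our simplification
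is to thin the whole line by one translation-invariant rule, so that there
are no boundary cases. Another known proof \cite{CMST} rests on the
enumeration, by Chung, Diaconis and Graham \cite{CDG}, of the configurations
reachable with a limited number of particles. We do not need to study paths
of the process.

{\bf 4.}
The sharpest asymptotic we know of is
\begin{equation}\label{second}
\log_2\tau(p)=\tfrac12\theta^2+\theta\log_2\theta+O(\theta),
\qquad \theta=\log_2(1/p).
\end{equation}
It follows from \cite[Theorem 2]{CFM} and a comparison of finite and
infinite volume due to Blondel; see \cite[Section 2.4]{CFM2}.
Our proof of (a) gives the upper bound in (\ref{second}) as it stands, and
section \ref{sec-rem} supplies the lower bound.

{\bf 5.}
We quote just one fact about the process, the variational formula for
$\tau$. Below, $P$, $E$, $\var$ and the $L^2$ norm $\|\cdot\|$ refer to
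$\pi$, and intervals are sets of integers. For $A\subseteq\Z$ let $E_A$
integrate out the coordinates in $A$, and put $D_Af=f-E_Af$. Call $f$
{\em local} if it depends on finitely many sites. Then
\begin{equation}\label{EC}
\tau(p)=\sup_f\frac{\var f}{\EE(f,f)},\qquad
\EE(f,f)=\sum_{i\in\Z}\|x_iD_{\{i+1\}}f\|^2,
\end{equation}
the supremum being over non-constant local $f$. See
\cite[Sections 2.2 and 3.1]{FMRT}, and \cite[Chapters I and IV]{Lig} for the
general theory.

\section{Heuristics}

Throughout the paper the integers $n$ and $N$ are defined by
\[ N=2^n,\qquad 2\le Np<4 . \]
Thus $N$ is comparable to the typical distance between particles,
$n=\log_2(1/p)+O(1)$, and Theorem \ref{T1} says that
$\log_2\tau(p)\sim n^2/2$. The next paragraph is motivation only.

Suppose a particle can refresh the $2^k$ sites to its right. To reach twice
as far, it must first place a helper near the end of that stretch.
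If we insist on one particular site for the helper, each doubling takes
$1/p$ attempts, and $n$ doublings take $p^{-n}\approx2^{n^2}$. That is the
upper bound in (\ref{ADthm}). If we accept any site in a window of length
roughly $2^k$, the total falls to $\prod_{k<n}(2^kp)^{-1}\approx2^{n^2/2}$.
The reciprocal of this product will reappear in the lower bound, as the
chance of finding a particle at every dyadic scale around a given site.

\section{Waves with a window}\label{sec-wave}

Write $\chi_C$ for the indicator that the set $C$ holds at least one
particle. If $|C|=\ell$, its mean is $r_\ell=1-(1-p)^\ell$.
For a local function $f$ and integers $\ell,v\ge1$ put
\[
W_i(\ell,v)=\|\chi_{(i-\ell,i]}\,D_{(i,i+v]}f\|^2,\qquad
W(\ell,v)=\sum_{i\in\Z}W_i(\ell,v).
\]
Only finitely many terms are non-zero. This is the Dirichlet form for waves
of length $v$ with windows of length $\ell$, and $W(1,1)=\EE(f,f)$.

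\subsection{The basic estimate}

The operators $E_A$ and $D_A$, $A\subseteq\Z$, are commuting orthogonal
projections. They commute with multiplication by $\chi_C$ when $C$ is
disjoint from $A$. For disjoint $A$ and $B$ the decomposition
$D_{A\cup B}=D_A+D_BE_A$ is orthogonal, so
\begin{equation}\label{pyth}
\|D_{A\cup B}f\|^2=\|D_Af\|^2+\|D_BE_Af\|^2 .
\end{equation}
Applying this to $\chi_Cf$ shows that
\begin{equation}\label{mono}
\|\chi_CD_Af\|\ \mbox{ is non-decreasing in $A$, for $A$ disjoint from $C$.}
\end{equation}
In particular $W(\ell,v)$ is non-decreasing in $v$.

\begin{Lemma}\label{Lkey}
Let $A$ and $B$ be disjoint finite sets, let $C\subseteq A$ be non-empty,
and put $r=E\chi_C$. For every local $f$,
\begin{eqnarray}
r\|D_BE_Af\|^2&\le&2\|\chi_CD_Bf\|^2+2(1-r)\|D_Af\|^2,\label{key}\\
r\|D_{A\cup B}f\|^2&\le&2\|\chi_CD_Bf\|^2+2\|D_Af\|^2.\label{two}
\end{eqnarray}
\end{Lemma}
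{\em Proof.}
Put $h=D_Bf$. Since $E_A\chi_C=r$,
\[ rE_Ah=E_A[\chi_Ch]-E_A[(\chi_C-r)D_Ah]. \]
Use $(a-b)^2\le2a^2+2b^2$ and apply Cauchy--Schwarz to each term:
\[ r^2(E_Ah)^2\le2r\,E_A[\chi_Ch^2]+2r(1-r)\,E_A[(D_Ah)^2]. \]
Divide by $r$ and take expectations. As $\|D_Ah\|=\|D_BD_Af\|\le\|D_Af\|$,
this gives (\ref{key}). Adding $r\|D_Af\|^2$ to both sides and using
(\ref{pyth}) gives (\ref{two}).
\qed

\subsection{Long windows}

\begin{Proposition}\label{Pwave}
$\var f\le8\,W(N,N)$.
\end{Proposition}
{\em Proof.}
Put $r=r_N\ge1-e^{-2}>3/4$. For $j\in\Z$ let
\[
B_j=(jN,(j+1)N],\qquad f_j=E_{(-\infty,jN]}f,\qquad a_j=\|D_{B_j}f_j\|^2 .
\]
Then $f_{j+1}=E_{B_j}f_j$, so $a_j=\|f_j\|^2-\|f_{j+1}\|^2$. Since $f$ is
local, these terms telescope to $\sum_ja_j=\var f$.
Apply (\ref{key}) to $f_j$, with $A=C=B_j$ and $B=B_{j+1}$:
\[ r\,a_{j+1}\le2\|\chi_{B_j}D_{B_{j+1}}f_j\|^2+2(1-r)\,a_j . \]
The projection $E_{(-\infty,jN]}$ commutes with $\chi_{B_j}D_{B_{j+1}}$, so
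the squared norm on the right is at most $W_{(j+1)N}(N,N)$. Summing over $j$
gives $(3r-2)\var f\le2W(N,N)$, and $3r-2>1/4$.
\qed

\section{The comparison argument}\label{sec-comp}

\subsection{Two doubling inequalities}

\begin{Lemma}\label{Ldouble}
For $1\le\ell\le v$,
\begin{eqnarray}
W(\ell,2v)&\le&(4/r_\ell)\,W(\ell,v),\label{wave}\\
W(2\ell,v)&\le&2\,W(\ell,v+\ell).\label{window}
\end{eqnarray}
\end{Lemma}
{\em Proof.}
Cut the wave into halves $A=(i,i+v]$ and $B=(i+v,i+2v]$, and let $C$ consist
of the last $\ell$ sites of $A$. Apply (\ref{two}) to $\chi_{(i-\ell,i]}f$,
and bound $\chi_{(i-\ell,i]}$ by $1$ in the first term on the right:
\[ r_\ell\,W_i(\ell,2v)\le2W_{i+v}(\ell,v)+2W_i(\ell,v). \]
Next cut the window into halves. Since
$\chi_{(i-2\ell,i]}\le\chi_{(i-2\ell,i-\ell]}+\chi_{(i-\ell,i]}$,
(\ref{mono}) gives
\[ W_i(2\ell,v)\le W_{i-\ell}(\ell,v+\ell)+W_i(\ell,v+\ell). \]
Sum each of these inequalities over $i$.
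\qed

\medskip
The upper bound in (\ref{ADthm}) already follows. By Proposition
\ref{Pwave}, $n$ uses of (\ref{window}) and $n+1$ uses of (\ref{wave}),
\[ \var f\le8W(N,N)\le8N\,W(1,2N)\le8N(4/p)^{n+1}\EE(f,f). \]
For the sharp constant we use the same two inequalities alternately.

\subsection{Applying the inequalities}

{\em Proof of Theorem \ref{T1}(a).}
Put $w_k=W(2^k,(n-k+1)2^k)$ for $0\le k\le n$. For $k<n$ and $\ell=2^k$,
inequality (\ref{window}), monotonicity in $v$ and (\ref{wave}) give
\[
w_{k+1}=W\big(2\ell,\,2(n-k)\ell\big)\le2\,W\big(\ell,\,2(n-k+1)\ell\big)
\le(8/r_\ell)\,w_k .
\]
By a union bound $\frac12\le r_N\le2^{n-k}r_\ell$, so
$8/r_\ell\le2^{n-k+4}$. With Proposition \ref{Pwave} this yields
\[ \var f\le8w_n\le8\cdot2^{n(n+1)/2+4n}\,w_0 . \]
Finally let $m=\lceil\log_2(n+1)\rceil$. By (\ref{wave}) with $\ell=1$,
\[ w_0\le W(1,2^m)\le(4/p)^m\,\EE(f,f)\le2^{(n+1)m}\,\EE(f,f). \]
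So (\ref{EC}) gives $\log_2\tau(p)\le\frac12n^2+n\log_2n+O(n)$.
\qed

\section{Proof of the lower bound}\label{sec-lower}

\subsection{Overview of argument}

Identify a configuration with its set $S\subseteq\Z$ of particles. Define
\[
S_0=S,\qquad S_d=\{j\in S_{d-1}:\ j-d\notin S_{d-1}\}\quad(d\ge1),
\]
and take as test function
\[ g(S)=1_{(0\in S_N)} . \]
By induction, whether $j\in S_d$ depends only on the sites in
$[j-d(d+1)/2,\,j]$. So $g$ depends on at most $N^2$ sites. We have $g=0$ if
$0\notin S$, and $g=1$ if $S\cap[-N,0]=\{0\}$. Since $Np<4$, there is an
absolute constant $c>0$ such that
\begin{equation}\label{varg}
\var g=P(g=0)\,P(g=1)\ge p(1-p)^{N+1}\ge cp,\qquad p\le1/2 .
\end{equation}

Two lemmas control $\EE(g,g)$. The first says that thinning forgets the
inside of an isolated cluster.

\begin{Lemma}\label{Lforget}
Let $\ell=b-a\ge1$. Suppose that $S$ and $S'$ agree outside $(a,b]$, that
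$a\in S$, and that $S$ has no particle in $[a-\ell,a)\cup(b,b+\ell]$.
Then $S_\ell=S'_\ell$.
\end{Lemma}

Let $F_i$ be the event that $i\in S$ and that flipping site $i+1$ changes
$g$. Let $T_n$ be the number of integer sequences
\begin{equation}\label{seq}
\ell_0=1,\qquad \ell_k<\ell_{k+1}\le2\ell_k\quad(0\le k<n).
\end{equation}

\begin{Lemma}\label{Lpivot}
$P(F_i)\le(2p)^n\,T_n$ for every $i$.
\end{Lemma}

\noindent
{\em Proof of Theorem \ref{T1}(b).}
The $i$th term of $\EE(g,g)$ equals $p(1-p)P(F_i)$, and at most $N^2$ terms
are non-zero. So $\EE(g,g)\le N^2(2p)^nT_n$. Since $p=2^{-n+O(1)}$,
(\ref{EC}) and (\ref{varg}) give
\begin{equation}\label{lower}
\log_2\tau(p)\ge n^2-\log_2T_n-O(n).
\end{equation}
In (\ref{seq}) there are $\ell_k\le2^k$ choices for $\ell_{k+1}$. Hence
$T_n\le2^{n(n-1)/2}$, and $\log_2\tau(p)\ge\frac12n^2-O(n)$.
\qed

\subsection{Proofs of the lemmas}

{\bf Proof of Lemma \ref{Lforget}.}
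The first $\ell$ steps compare only particles at distance at most $\ell$.
So in both configurations they act separately on the particles inside
$[a,b]$ and on those outside. The outside parts start equal and stay equal.
Inside, $a$ is the leftmost particle, so it survives these steps, and at
step $d$ it removes any particle remaining at $a+d$. After step $\ell$ both
inside parts are $\{a\}$.
\qed

\medskip\noindent
{\bf Proof of Lemma \ref{Lpivot}.}
Let $S\in F_i$ and let $S'$ be $S$ with site $i+1$ flipped. Then
$S_N\ne S'_N$, and therefore $S_\ell\ne S'_\ell$ for all $\ell\le N$.

We grow an interval, starting from $[i,i+1]$. Suppose that after $k<n$
extensions we have $[a,b]\supseteq[i,i+1]$, with $a\in S$ and
$\ell_k:=b-a\le2^k$. By Lemma \ref{Lforget}, $S$ must have a particle
outside $[a,b]$ and within distance $\ell_k$ of it. Extend the interval just
far enough to include this particle. The left endpoint is still in $S$, and
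the new length satisfies $\ell_k<\ell_{k+1}\le2\ell_k$.

After $n$ extensions we have found $n$ distinct particles. Their positions
are determined by a sequence (\ref{seq}) and $n$ choices of left or right.
There are at most $2^nT_n$ such lists of positions, and each is fully
occupied with probability $p^n$.
\qed

\subsection{Remarks on the second-order term}\label{sec-rem}

Theorem \ref{T1} is now proved. To obtain the lower bound in (\ref{second})
we gain a factor $n!$ in the count, as in \cite{CFM}.
To each sequence (\ref{seq}) attach the unit cube
$\prod_{k=1}^n[\ell_k+1,\ell_k+2)$ in $\mathbb{R}^n$. These cubes are
disjoint. If $(y_1,\dots,y_n)$ lies in one of them and $y_0=2$, then
$y_{k+1}<2\ell_k+2\le2y_k$. So the numbers $t_k=y_k/2^{k+1}$ satisfy
$1\ge t_1\ge\dots\ge t_n\ge0$. Comparing volumes,
\[ T_n\le\frac1{n!}\prod_{k=1}^n2^{k+1}=\frac{2^{n(n+3)/2}}{n!}. \]
Now (\ref{lower}) gives $\log_2\tau(p)\ge\frac12n^2+n\log_2n-O(n)$, which
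matches the bound of section \ref{sec-comp} and proves (\ref{second}).

\begin{thebibliography}{99}

\bibitem{AD} D. Aldous and P. Diaconis.
The asymmetric one-dimensional constrained Ising model: rigorous results.
{\em J. Stat. Phys.} 107 (2002), 945--975. arXiv:math/0110023.

\bibitem{CMRT} N. Cancrini, F. Martinelli, C. Roberto and C. Toninelli.
Kinetically constrained spin models.
{\em Probab. Theory Related Fields} 140 (2008), 459--504.

\bibitem{CMST} N. Cancrini, F. Martinelli, R. Schonmann and C. Toninelli.
Facilitated oriented spin models: some non equilibrium results.
{\em J. Stat. Phys.} 138 (2010), 1109--1123.

\bibitem{CFM} P. Chleboun, A. Faggionato and F. Martinelli.
Time scale separation and dynamic heterogeneity in the low temperature East
model. {\em Comm. Math. Phys.} 328 (2014), 955--993. arXiv:1212.2399.

\bibitem{CFM2} P. Chleboun, A. Faggionato and F. Martinelli.
Relaxation to equilibrium of generalized East processes on $\Z^d$:
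renormalization group analysis and energy-entropy competition.
{\em Ann. Probab.} 44 (2016), 1817--1863. arXiv:1404.7257.

\bibitem{CDG} F. Chung, P. Diaconis and R. Graham.
Combinatorics for the East model.
{\em Adv. in Appl. Math.} 27 (2001), 192--206.

\bibitem{FMRT} A. Faggionato, F. Martinelli, C. Roberto and C. Toninelli.
The East model: recent results and new progresses.
{\em Markov Process. Related Fields} 19 (2013). arXiv:1205.1607.

\bibitem{H} I. Hartarsky.
Bisection for kinetically constrained models revisited.
{\em Electron. Commun. Probab.} 26 (2021). arXiv:2104.07883.

\bibitem{HT} I. Hartarsky and C. Toninelli.
{\em Kinetically Constrained Models.}
SpringerBriefs in Mathematical Physics 53. arXiv:2412.13634.

\bibitem{Holley} R. Holley.
Rapid convergence to equilibrium in one dimensional stochastic Ising models.
{\em Ann. Probab.} 13 (1985), 72--89.

\bibitem{JE} J. J\"ackle and S. Eisinger.
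A hierarchically constrained kinetic Ising model.
{\em Z. Phys. B} 84 (1991), 115--124.

\bibitem{Lig} T. M. Liggett.
{\em Interacting Particle Systems.} Springer, 1985.

\bibitem{MT} F. Martinelli and C. Toninelli.
Towards a universality picture for the relaxation to equilibrium of
kinetically constrained models.
{\em Ann. Probab.} 47 (2019), 324--361. arXiv:1701.00107.

\bibitem{SE} P. Sollich and M. R. Evans.
Glassy time-scale divergence and anomalous coarsening in a kinetically
constrained spin chain. {\em Phys. Rev. Lett.} 83 (1999), 3238--3241.

\end{thebibliography}
\end{document}
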